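\documentclass[a4paper,USenglish]{lipics-v2021}
\usepackage{mathtools}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\automaton}{\mathcal{A}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\markers}{\mathcal{M}}
\newcommand{\pipe}{\mathcal{Q}}
\newcommand{\machine}{\mathcal{T}}
\newcommand{\player}{\mathcal{P}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\tol}{\mathsf{tol}}
\newcommand{\res}{\mathsf{Res}}
\newcommand{\pr}{\mathsf{pr}_1}
\newcommand{\ld}{\mathsf{ld}}
\newcommand{\rd}{\mathsf{rd}}
\newcommand{\win}{\mathsf{win}}
\newcommand{\lose}{\mathsf{lose}}
\newcommand{\sep}{\#}

\title{Better Late than Never: Timed Games with Latency}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Timed and hybrid models}
\keywords{timed games, latency, window objectives, controller synthesis}
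\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
  Timed games, including those with the window parity objectives of Main,
  Randour and Sproston~\cite{MRS21}, are classically solved for controllers that
  see every event at the instant it occurs. A real controller acts on
  information that is some $\delta>0$ time units old. We call $\delta$ the
  \emph{latency}, and we call the supremum of the latencies with which the
  controller can win the \emph{tolerance} of the game.

  We show that deciding whether the tolerance is positive is
  \textsf{EXPSPACE}-complete, both for parity objectives and for conjunctions of
  window parity objectives. We also show that the tolerance, capped at one time
  unit, can be computed to any precision. These results place no bound on the
  memory of the controller, on its clocks, or on the number of its actions in
  flight. Neither result can be extended: comparing the tolerance with any fixed
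  positive rational is undecidable, and above one time unit it cannot be
  approximated.
\end{abstract}

\section{Introduction}
\subparagraph{Timed games and time bounds.}
A \emph{timed game}~\cite{MPS95,AFHMS03} is played by a controller and its
environment on a timed automaton~\cite{AD94}. A winning strategy is meant to
serve as a real-time program that is correct by construction. Parity objectives
let us require that requests are eventually answered. Main, Randour and
Sproston~\cite{MRS21,MRS22} brought the \emph{window mechanism}
of~\cite{CDRR15} to this setting, so that one can also require answers to come
within a time bound. They proved that the resulting games are
\textsf{EXPTIME}-complete, like timed parity games.

\subparagraph{Latency.}
These guarantees on response times assume that the controller itself needs no
time to respond. In practice, sensing, computing and actuating all take time. If
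the round trip takes $\delta$ time units, then what the controller does at time
$t+\delta$ can depend only on what has happened up to time $t$. A strategy that
wins without latency may be worthless for every $\delta>0$. Two questions thus
decide whether a positive answer to a synthesis problem is of use. Can the game
be won with \emph{some} positive latency, that is, on sufficiently fast hardware?
If so, how much latency can be tolerated?

Dense time makes these questions difficult. The controller has imperfect
information. However small $\delta$ is, unboundedly many events may be hidden
from it and unboundedly many of its own actions may be in flight, so the game
contains an unbounded queue. Moreover, $\delta$ is an unknown real parameter.
Imperfect information~\cite{BDMP03}, queues of pending actions~\cite{LZ25} and
unknown timing parameters~\cite{CHR02} are each known to make timed control
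undecidable.

\subparagraph{Contributions.}
We answer both questions. Let $\tol$ be the supremum of the latencies with which
the controller wins a given game with integer constants. We prove that (a)
deciding whether $\tol>0$ is \textsf{EXPSPACE}-complete; (b) $\min\{\tol,1\}$ can
be computed to any precision; and (c) for every fixed rational $\delta>0$, it is
undecidable whether $\tol>\delta$, and whether the controller wins with latency
$\delta$. Furthermore, no algorithm separates $\tol=\infty$ from $\tol\leq 1$.
These results (Theorem~\ref{thm:main}) hold for parity objectives, hence for
specifications given by deterministic timed parity automata, and for
conjunctions of window parity objectives.

Result (a) rests on a finite game of perfect information, the \emph{marker game}
(Definition~\ref{def:marker}), in which $\delta$ does not appear. The controller
divides time by placing markers, and commits to its actions for one short period
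at a time. A stretch without actions at the start of each period absorbs the
latency. The difficulty is to keep these stretches from shrinking to zero. We
show that an $\omega$-regular condition on the order in which markers are created
captures exactly this requirement (Theorem~\ref{thm:reduction}). Result (b) uses
the fact that, below one time unit, a hidden clock reset becomes visible before
the clock reaches its next integer value. For (c), we show that the latency
itself can be used to measure time and to force the controller to copy a tape.

\subparagraph{Comparison.}
The closest work is that of Larsen and Zimmermann~\cite{LZ25}, who initiated the
study of timed games under delayed control. In their model the controller
schedules actions with given integer delays, and the automaton sees both the
scheduling and the execution. They prove undecidability in general, and
membership in \textsf{2EXPTIME} when the number of pending actions is bounded.
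To the best of our knowledge, (a) and (b) are the first decidability results for
timed games with latency that do not assume such a bound, and the first that
treat the latency as an unknown. Result (c) holds although our automaton never
sees an action before its execution, and for latencies arbitrarily far below the
constants of the game.

For an unknown positive delay, decidability was known for \emph{verifying a given
controller} under the Almost ASAP semantics~\cite{DDR05,DDMR08}, and for
synthesis under perturbed timing when the controller \emph{observes the play at
once}~\cite{SBMR13,ORS14}. Synthesis with a fixed jitter and response time, again
under immediate observation, is solved in~\cite{CHP11}. For periodic sampling,
the problem is decidable when the rate is given and undecidable when it is
unknown~\cite{CHR02}. For latency we find the opposite.

\subparagraph{Outline.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:latency} defines
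latency and gives a finite description of the effect of pending actions.
Section~\ref{sec:reduction} contains the reduction to the marker game, and
Section~\ref{sec:approx} the approximation of the tolerance. Window objectives
are handled in Section~\ref{sec:windows}. Section~\ref{sec:complexity} gives the
complexity bounds and the undecidability results.

\subparagraph{Related work.}
Games on finite graphs under delayed control are well
understood~\cite{CFLMZ21,FKWZ23}; there, a smallest positive delay exists. We
borrow several ideas. Summarizing a block of moves by its effect on an automaton
is standard for delay games~\cite{HKT12,KZ16}. Describing regions as orbits of
automorphisms of time is due to Boja\'nczyk and Lasota~\cite{BL12}. In
Section~\ref{sec:spacing}, forbidding infinite monotone chains, bounding finite
chains by pumping, and placing new values at midpoints adapt the treatment of
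register games over $(\IN,\leq)$ by Exibard, Filiot and Khalimov~\cite{EFK21}.
Our undecidability proof uses the secret check of a copied event from~\cite{AD94},
with an encoding by strict inequalities in the spirit of~\cite{HR00}.

\section{Preliminaries}\label{sec:prelim}
\subparagraph*{Timed words.}
A \emph{timed word} over $\Sigma$ is a finite or infinite sequence
$w=(a_1,t_1)(a_2,t_2)\ldots$ of elements of $\Sigma\times\IR$ with non-decreasing
timestamps and finitely many letters in each bounded interval. We write
$w_{\leq t}$ for the prefix with timestamps at most $t$. A \emph{play} is an
infinite timed word with positive timestamps. Plays are therefore time-divergent.

\subparagraph*{Timed automata.}
A \emph{timed automaton} is a tuple $\automaton=(L,\ell_\init,C,\Sigma,E)$ of
finitely many locations, an initial location, and finitely many clocks, actions
and edges. An edge has a source, an action, a guard, a set of clocks to reset and
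a target. Guards are conjunctions of constraints $x\sim n$ with $x\in C$,
${\sim}\in\{<,\leq,\geq,>\}$ and $n\in\IN$ written in binary. We let $k=|C|$ and
let $M\geq 1$ bound the constants. Automata are \emph{deterministic and
complete}: for each location, clock valuation and action, exactly one edge is
enabled.

We use absolute time. A \emph{state} is a triple $s=(\ell,t,r)$, where $t\in\IR$
is the current time and $r(x)\leq t$ is the \emph{reset date} of clock $x$. The
value of $x$ is $t-r(x)$. The initial state $s_\init$ has location $\ell_\init$,
and its time and reset dates are $0$. Whenever the value of $x$ exceeds $M+1$, we
add to $r(x)$ the integer that brings this value into $(M,M+1]$. No guard notices
this change. The \emph{phases} of $s$ are the points $r(x)+n$ for $x\in C$ and
$n\in\IZ$.

\subparagraph*{Timed games.}
A \emph{timed game} is a triple $\game=(\automaton,\Sigma_1,\Sigma_2)$, where
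$\Sigma_1$ and $\Sigma_2\neq\emptyset$ partition $\Sigma$ into the actions of the
controller $\player_1$ (he) and of the environment $\player_2$ (she). We write
$\pr(w)$ for the subword of $w$ made of the actions of $\player_1$.

\begin{remark}
  In~\cite{AFHMS03,MRS21}, players must pick enabled moves and respect
  invariants. This cannot be asked of a player who does not know the current
  state, which is why our automata are complete and have no invariants. Forbidden
  actions and missed deadlines are expressed by edges to absorbing locations
  $\win$ and $\lose$. A missed deadline is noticed at the next action, and there
  always is one. Blame for time-convergence is not needed either: our strategies
  will be non-Zeno by definition, and are evaluated on time-divergent plays only.
\end{remark}

\subparagraph*{Objectives.}
An \emph{objective} is a set of plays. A play visits a unique sequence of
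locations $\ell_0\ell_1\ldots$. Given priorities $p\colon L\to\{0,\ldots,d-1\}$
with $d\leq|L|+1$, the \emph{parity objective} asks that $\liminf_n p(\ell_n)$ be
even. The \emph{safety objective} asks that $\lose$ be avoided. Window objectives
are recalled in Section~\ref{sec:windows}. We call a quantity \emph{singly
exponential} if it is at most
$|\automaton|^{O(1)}\cdot 2^{(k+d+\log M)^{O(1)}}$. The polynomial dependence on
the size $|\automaton|$ of the automaton will matter for window objectives.

\subparagraph*{Warps.}
A \emph{warp} is an increasing bijection $h\colon\IR\to\IR$ with $h(u+1)=h(u)+1$
for all $u$. It is \emph{supported on} an interval $I$ if it is the identity
outside $I+\IZ$. Warps act on timed words, states and tuples, and preserve all
constraints $u-v\sim n$ with $n\in\IZ$. Hence, if $w$ leads from $s$ to $s'$, then
$h(w)$ leads from $h(s)$ to $h(s')$ through the same locations.

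Two tuples $(u_i)$ and $(v_i)$ are in the same \emph{orbit} under warps if and
only if $\lfloor u_i-u_j\rfloor=\lfloor v_i-v_j\rfloor$ for all $i,j$. Indeed, in
that case the map $u_i+n\mapsto v_i+n$ preserves order, and linear interpolation
extends it to a warp. So the $n$-tuples of diameter at most $M+2$ fall into at
most $(2M+5)^{n^2}$ orbits, which are in essence the regions of~\cite{AD94}.

\subparagraph*{Finite games.}
We use two classical facts. In a turn-based parity game on a finite graph, the
winner is computable and has a positional winning strategy~\cite{EJ91}. A
nondeterministic B\"uchi automaton with $n$ states can be converted into a
deterministic parity automaton with $2^{O(n\log n)}$ states and $O(n)$
priorities, in time polynomial in this number of states and in the
alphabet size~\cite{Pit07}.

\section{Latency}\label{sec:latency}
We first define strategies with latency and illustrate how they differ from
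instantaneous ones. We then study the blocks of actions to which such a strategy
must commit. Until the end of Section~\ref{sec:approx}, we fix a timed game
$\game$ with a parity objective.

\subsection{Definitions}
A strategy maps each play to the actions that $\player_1$ would perform along it.
Latency is a causality condition on this map.

\begin{definition}
  Let $\delta>0$. A \emph{strategy with latency $\delta$} is a map $\sigma$ from
  plays to timed words over $\Sigma_1$ with positive timestamps such that, for all
  plays $\rho,\rho'$ and all $t\in\IR$,
  \[\rho_{\leq t}=\rho'_{\leq t}\quad\text{implies}\quad
    \sigma(\rho)_{\leq t+\delta}=\sigma(\rho')_{\leq t+\delta}.\]
  A play $\rho$ is an \emph{outcome} of $\sigma$ if $\pr(\rho)=\sigma(\rho)$. The
  strategy is \emph{winning} if all its outcomes are in the objective. The
  \emph{tolerance} $\tol(\game)\in[0,\infty]$ is the supremum of the $\delta$ for
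  which a winning strategy with latency $\delta$ exists, with $\sup\emptyset=0$.
\end{definition}

A strategy with latency $\delta$ also has every smaller latency. If $w$ is the
prefix of a play up to time $t$, the word $\sigma(w)_{\leq t+\delta}$ is well
defined. We can thus build outcomes $\delta$ time units at a time: $\player_2$
inserts any actions she likes among those prescribed for $\player_1$, and she
decides how simultaneous actions of the two players interleave. When she chooses
her actions at time $t$, those of $\player_1$ before time $t+\delta$ are already
fixed. Note that $\player_1$ has a perfect clock and receives exact timestamps.
Only the age of his information is constrained.

\subsection{Comparison with instantaneous control}
The tolerance can be very small, and can be zero even if no single response ever
has to be immediate.

\begin{example}\label{ex:cut}
  Two clocks store the endpoints of an interval $[u,v]$, initially $[0,1]$. In
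  each stage, $\player_1$ must act at times $u+3$ and $v+3$, and at one time $y$
  strictly in between. Then $\player_2$ immediately selects $[u+3,y]$ or $[y,v+3]$
  as the new interval. After the last stage, she sends a bit at time $u+3$, and
  $\player_1$ must repeat it by time $v+3$.

  With $n$ stages the tolerance is $2^{-n}$: she can always select the shorter
  part, he can always cut in the middle, and the last exchange succeeds exactly
  when $v-u\geq\delta$. Stage $i$ takes place within $[3i,3i+1]$, so one clock
  constant suffices to count the stages, and $n$ can be exponential in the size of
  the game. If instead $\player_2$ decides when to stop, the tolerance is $0$. Yet
  an instantaneous controller wins, and always has a positive amount of time for
  its answer.
\end{example}

\subsection{Properties of plans}
During a period shorter than the latency, $\player_1$ plays blindly. His actions
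then form a timed word of unbounded length, but only the possible effects of this
word matter.

A \emph{frame} is a triple $F=(s,t',X)$, where $s=(\ell,t,r)$ is a state,
$t<t'<t+1$, and $X$ is a tuple of points of $[t,t+1)$ that we wish to keep track
of. Its \emph{known points} are the points of $(t,t']$ that are congruent modulo
$1$ to $t'$, to a reset date of $s$ or to an entry of $X$. A \emph{plan} is a timed
word $\pi$ over $\Sigma_1$ with timestamps in $(t,t']$. A \emph{completion} of
$\pi$ is a timed word $w$ over $\Sigma$ with timestamps in $(t,t']$ and
$\pr(w)=\pi$.

Let $s'$ be the state reached at time $t'$ by reading $w$ from $s$. Let $q$ be the
least priority of a location entered along $w$, with $q=2d$ if $w$ is empty. The
\emph{result} of $w$ consists of $q$ and the orbit of $(F,s')$. We write
$\res(F,\pi)$ for the set of results of the completions of $\pi$. For every warp
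$h$ we have $\res(h(F),h(\pi))=\res(F,\pi)$.

The \emph{shape} of $\pi$ is obtained as follows. Insert a fresh letter $\bullet$
at each known point, before any action with that timestamp. Then replace each
timestamp by a bit telling whether it exceeds the previous timestamp (or $t$, for
the first letter).

\begin{lemma}\label{lem:plans}
  From the orbit of a frame $F$, one can build a finite nondeterministic automaton
  whose final states are labeled by results, with the following properties. It
  accepts exactly the shapes of plans, and $\res(F,\pi)$ is the set of labels of
  the final states reached on the shape of $\pi$. If $X$ has $O(k)$ entries, one
  can decide in singly exponential space whether a given set equals $\res(F,\pi)$
  for some plan $\pi$.
\end{lemma}
\begin{proof}
  Two plans with the same shape are related by a warp that is supported on
  $(t,t')$ and fixes the known points. This warp fixes $F$, so the two plans have
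  the same results.

  Consider configurations $(F,\tilde s,u,q)$, where $\tilde s$ is the current
  state, $u$ is the timestamp of the last letter read, and $q$ is the least
  priority entered so far. The initial configuration is $(F,s,t,2d)$. Let $u^+$ be
  the first known point after $u$, if there is one. There are four kinds of moves.
  \begin{itemize}
  \item Time elapses silently, up to $u^+$ at most. It cannot elapse if $u=t'$.
  \item An action of $\Sigma_2$ is taken silently, at a time greater than $t$.
  \item An action of $\Sigma_1$ is read and taken, at a time greater than $t$ and
    different from $u^+$.
  \item The letter $\bullet$ is read, at time $u^+$.
  \end{itemize}
  When a letter is read, its bit must match the comparison of the current time
  with $u$, and $u$ is updated. A configuration is final if $u=t'$. The runs that
  read a given word and end in a final configuration describe exactly the
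  completions of the plans having that word as their shape.

  All moves commute with warps. Therefore every path between orbits of
  configurations lifts to a run from any representative, and the quotient by warps
  is the required automaton. If $X$ has $O(k)$ entries, this quotient has singly
  exponential size. The last claim is then a reachability question in its subset
  construction, which can be explored in space polynomial in the quotient.
\end{proof}

\section{Reduction}\label{sec:reduction}
In this section we reduce the question whether $\tol(\game)>0$ to a finite game.
We proceed in three steps. First, we define the marker game. Second, we show that
a winning strategy in it can be executed with markers that stay a fixed distance
apart. Third, we translate winning strategies in both directions.

\subsection{Encoding latency in a finite game}
Suppose that $\player_1$ has some small latency. He can divide time into short
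slots, and in each slot commit to a plan that lasts until some point of the next
slot. The number of slots depends on the unknown latency, so a finite game cannot
store them all. It stores only a few slot boundaries, called \emph{markers}, and
lets $\player_1$ recreate the others as time reaches them. This gives him too much
power, because he could subdivide time ever more finely. The winning condition
will forbid that.

A \emph{position} is a pair $(s,K)$, where $s=(\ell,t,r)$ is a state and
$K=K+1\subseteq\IR$ is a set of markers with at least $2$ and at most $2k+3$
elements in $[0,1)$. Markers are always inserted and deleted together with their
integer translates. We let $b<c$ denote the first two markers strictly after $t$.
Since each period contains at least two markers, we have $c\leq t+1$.

\begin{definition}\label{def:marker}
  The \emph{marker game} $\markers(\game)$ starts from
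  $(s_\init,\frac12\IZ)$. A round from $(s,K)$ has five steps.
  \begin{enumerate}
  \item If $(b,c)$ contains no phase of $s$, then $\player_1$ may insert a marker
    $z\in(b,c)$ into $K$. Let $c'=z$ if he does so, and $c'=c$ otherwise.
  \item $\player_2$ chooses $t'\in[b,c')$ that is either $b$ or a phase of $s$.
    Let $F$ be the frame $(s,t',X)$, where $X$ lists $K\cap[t,t+1)$ in increasing
    order.
  \item $\player_1$ chooses a set $U$ of the form $\res(F,\pi)$.
  \item $\player_2$ chooses a result in $U$. It gives a priority $q$ and, up to a
    warp, a state $s'$ at time $t'$.
  \item $\player_1$ deletes markers other than $b$ and $c'$, obtaining a position
    $(s',K')$.
  \end{enumerate}
  All positions, including the intermediate ones, are taken up to warps.
\end{definition}

The game is finite. Every move can be carried out from any representative of the
current orbit. In particular, the place of $z$ in Step~1 is irrelevant: $(b,c)$
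contains no marker, no phase and no translate of $t$, so a warp supported on
$(b,c)$ maps any choice to any other.

It remains to give the winning condition. When $z$ is inserted, we call $b$ its
\emph{left parent} and $c$ its \emph{right parent}. We identify a marker with its
translates, and each insertion creates a new marker, even at a place where one was
deleted earlier. A \emph{left lineage} is a sequence of markers each of which is
the left parent of the next. \emph{Right lineages} are defined symmetrically.
$\player_1$ wins if
\begin{description}
\item[(W1)] the least priority $q$ that occurs in infinitely many rounds is even,
  and
\item[(W2)] there is no infinite left or right lineage.
\end{description}

\subsection{Keeping markers apart}\label{sec:spacing}
Condition (W2) only excludes infinite lineages. We now show that, under a
finite-memory strategy, it bounds their length, and that this bounds the distance
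between markers from below.

Rank the markers cyclically, starting from $b$. The \emph{label} of a round
records the number of markers per period, whether there was an insertion, the
ranks of the deleted markers, and $q$. Labels determine how ranks evolve. Thus a
B\"uchi automaton with $O(k)$ states can read the labels and guess an infinite
lineage. It stores the rank of one marker, rejects if that marker is deleted, and
must infinitely often move on to a newly inserted child on the chosen side. Another
$O(d)$ states suffice to guess a violation of (W1). By determinizing and
complementing, we get a deterministic parity automaton for the winning condition.
Let $\markers^\times$ be its product with $\markers(\game)$, and let $N$ be the
number of vertices of $\markers^\times$ at which a round starts. This number is
singly exponential. If $\player_1$ wins $\markers(\game)$, then he has a positional
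winning strategy in $\markers^\times$.

\begin{lemma}\label{lem:lineage}
  Along any sequence of rounds that is consistent with a positional winning
  strategy in $\markers^\times$, every lineage has at most $N+1$ members.
\end{lemma}
\begin{proof}
  Let $z_0,\ldots,z_{N+1}$ be a left lineage. For $i\geq1$, let $n_i$ be the round
  in which $z_i$ is inserted. There are $i<j$ such that rounds $n_i$ and $n_j$
  start at the same vertex. The marker $b$ is $z_{i-1}$ at the start of round $n_i$,
  and is $z_{j-1}$ at the start of round $n_j$. So rounds $n_i,\ldots,n_j-1$ form a
  cycle of $\markers^\times$ along which a left lineage of $j-i\geq1$ steps leads
  from the marker $b$ at the beginning to the marker $b$ at the end. Repeating this
  cycle forever is consistent with the strategy and violates (W2), a contradiction.
  For right lineages, use $c$ in place of $b$.
\end{proof}

Repeated bisection could shrink intervals by alternating sides, even though all
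lineages are short. The next lemma shows that this does not happen.

\begin{lemma}\label{lem:spacing}
  Start from $K=\frac12\IZ$, delete markers arbitrarily, and insert each new marker
  at the midpoint of its parents. If every lineage has at most $N+1$ members, then
  any two distinct points of $K$ are always at distance at least $2^{-2N-1}$.
\end{lemma}
\begin{proof}
  Set $\ld(u)=\rd(u)=0$ for the initial markers. If $z$ has parents $b<c$, set
  $\ld(z)=\ld(b)+1$ and $\rd(z)=\rd(c)+1$. These numbers are at most $N$. We show
  that the following always holds:
  \[v-u\geq 2^{-\ld(u)-\rd(v)-1}\qquad\text{for all $u<v$ in $K$.}\]
  It holds initially and is preserved by deletions. Let $z=(b+c)/2$ be inserted. For
  an old marker $u\leq b$, we have
  \[z-u\geq\tfrac12(c-u)\geq 2^{-\ld(u)-\rd(c)-2}=2^{-\ld(u)-\rd(z)-1}.\]
  For an old marker $v\geq c$, we have
  $v-z\geq\frac12(v-b)\geq2^{-\ld(z)-\rd(v)-1}$ in the same way. Finally, distinct
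  translates of $z$ are at distance at least $1$.
\end{proof}

\subsection{Translating strategies}
We start with the direction from $\game$ to $\markers(\game)$. Here $\player_1$
places his markers on a grid that is finer than his latency.

\begin{lemma}\label{lem:complete}
  If $\player_1$ wins $\game$ with some latency $\delta>0$, then he wins
  $\markers(\game)$.
\end{lemma}
\begin{proof}
  Let $\sigma$ be a winning strategy with latency $\delta$. Choose an integer
  $m\geq2$ such that $\eta=1/m\leq\delta/2$. In this proof, a \emph{slot} is an
  interval $[j\eta,(j+1)\eta)$. $\player_1$ maintains a representative $(s,K)$ of the
  current position and a finite timed word $w$. At the start of round $n\geq0$, they
  satisfy:
  \begin{enumerate}[(i)]
  \item the time $t$ of $s$ lies in $[n\eta,(n+1)\eta)$;
  \item $K$ consists of the integers and of the endpoints of the slots that contain
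    a translate of $t$ or a phase of $s$;
  \item $w$ leads from $s_\init$ to $s$, and $\pr(w)=\sigma(w)_{\leq t}$.
  \end{enumerate}
  By (ii), there are at most $2k+3$ markers per period. Initially, $w$ is empty and
  the representative is $(s_\init,\IZ\cup(\IZ+\eta))$, which lies in the initial
  orbit.

  In round $n$ we have $b=(n+1)\eta$. If $c=b+\eta$, then $\player_1$ inserts
  nothing. Otherwise $(b,c)$ contains no phase, since by (ii) the slot of such a
  phase would be $[b,c)$. He then inserts $b+\eta$. In both cases $c'=b+\eta$, so any
  choice of $t'$ satisfies $t'-t<2\eta\leq\delta$. The actions that $\sigma$
  prescribes in $(t,t']$ are therefore determined by $w$. They form a plan $\pi$, and
  $\player_1$ chooses $\res(F,\pi)$.

  When $\player_2$ selects a result, $\player_1$ appends to $w$ a completion of $\pi$
  with that result. Every new phase lies in $(t,t']+\IZ$. The endpoints of its slot
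  are thus translates of $n\eta$, $b$ or $c'$, which are markers. So he can restore
  (ii) by deletions, keeping $b$ and $c'$.

  If only finitely many completions are non-empty, then $q=2d$ from some round on.
  Otherwise the limit of the words $w$ is an outcome of $\sigma$. In both cases (W1)
  holds. The integers are never deleted. Hence a left lineage is strictly increasing
  when represented in $[0,1)$, and a right lineage is strictly decreasing when
  represented in $(0,1]$. All markers lie in $\eta\IZ$, so (W2) holds.
\end{proof}

In the other direction, $\player_1$ simulates the marker game and makes the choice
of Step~2 himself. He picks a time that is followed by a long gap between phases.
The automaton cannot distinguish the instants of this gap, so he can postpone his
next actions until he has learned what happened before the gap.

\begin{lemma}\label{lem:sound}
  If $\player_1$ wins $\markers(\game)$, then he wins $\game$ with latency
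  $\varepsilon=2^{-2N-2}/(k+1)$.
\end{lemma}
\begin{proof}
  Fix a positional winning strategy in $\markers^\times$. Given a play $\rho$, we
  simulate this strategy on representatives, starting from $(s_\init,\frac12\IZ)$ and
  inserting markers at midpoints. By Lemmas~\ref{lem:lineage} and~\ref{lem:spacing},
  markers stay at least $2(k+1)\varepsilon$ apart. At the start of each round we
  maintain the following invariant, which holds initially:
  \begin{equation}\label{eq:gap}
    (t,t+2\varepsilon)\text{ contains no marker and no phase of $s$.}
  \end{equation}

  Step~1 follows the strategy. In Step~2, the phases cut $[b,c')$ into at most $k+1$
  pieces. We let $t'$ be the left endpoint of the first longest piece. Then
  $t'+2\varepsilon\leq c'$, and $(t',t'+2\varepsilon)$ contains no phase of $s$.

  In Step~3 the strategy chooses a set $U$, and we take a plan $\pi$ with
  $\res(F,\pi)=U$. By~\eqref{eq:gap}, $t+2\varepsilon\leq b\leq t'<c'\leq t+1$, and
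  every warp supported on $(t,t+2\varepsilon)$ fixes $F$. The plan is finite, so one
  such warp moves all its timestamps above $t+\varepsilon$. Applying it does not
  change $\res(F,\pi)$. We may thus assume that \emph{$\pi$ has no action in
  $(t,t+\varepsilon]$}. We fix one such plan for each $F$ and $U$.

  In Step~4 we read the part of $\rho$ in $(t,t']$. If it is not a completion of
  $\pi$, the simulation stops. Otherwise its result lies in $U$ and serves as the move
  of $\player_2$. Step~5 follows the strategy. The new phases lie in $(t,t']+\IZ$.
  This set does not meet $(t',c')$, because $c'\leq t+1$. Hence~\eqref{eq:gap} holds
  for the next round.

  Let $t_n$ be the time at which round $n$ starts, and let $\pi_n$ be its plan. We
  define $\sigma(\rho)=\pi_0\pi_1\ldots$. This is a timed word, since
  $t_{n+1}\geq t_n+2\varepsilon$. To check the latency, suppose that
  $\rho_{\leq u}=\rho'_{\leq u}$. Both $\pi_n$ and $t_{n+1}$ depend only on the play
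  up to $t_n$. So the two simulations share round $0$ and all plans $\pi_n$ with
  $t_n\leq u$. Any other plan $\pi_n$ has $t_n>u$, and all its actions come after
  $t_n+\varepsilon>u+\varepsilon$. Thus $\sigma$ has latency $\varepsilon$.

  If $\rho$ is an outcome of $\sigma$, then by induction its part in $(t_n,t_{n+1}]$ is
  a completion of $\pi_n$, and the simulation never stops. The simulated rounds
  satisfy (W1). Since $\rho$ is infinite, the least $q$ that occurs infinitely often
  is the least priority visited infinitely often by $\rho$. So $\rho$ satisfies the
  parity objective.
\end{proof}

The two lemmas give the reduction.

\begin{theorem}\label{thm:reduction}
  We have $\tol(\game)>0$ if and only if $\player_1$ wins $\markers(\game)$. In that
  case, $\tol(\game)\geq 2^{-2N-2}/(k+1)$.
\end{theorem}

\section{Approximating the tolerance}\label{sec:approx}
The marker game has one plan in flight at a time, which loses a large factor in the
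latency. To approximate the tolerance we keep several plans in flight on a fixed
grid. We first relate this game to latencies, and then show that it has a finite
quotient as long as the plans in flight span at most one time unit.

Fix integers $m\geq2$ and $0\leq D<m$, and let $\eta=1/m$. The \emph{slots} are now
the intervals $S_j=(j\eta,(j+1)\eta]$. In the \emph{pipeline game} $\pipe(m,D)$,
$\player_1$ first chooses plans $\pi_0,\ldots,\pi_{D-1}$ for the slots
$S_0,\ldots,S_{D-1}$. In round $j\geq0$, he chooses a plan $\pi_{j+D}$ for $S_{j+D}$.
Then $\player_2$ chooses a completion of $\pi_j$, which gives a priority $q$ and the
state at time $(j+1)\eta$. Information is perfect, and $\player_1$ wins if (W1) holds.

\begin{lemma}\label{lem:sandwich}
  If $\player_1$ wins $\game$ with latency $(D+1)\eta$, then he wins $\pipe(m,D)$. If
  he wins $\pipe(m,D)$ and $D\geq1$, then he wins $\game$ with latency $D\eta$.
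\end{lemma}
\begin{proof}
  At the start of round $j$, the play is known up to time $j\eta$. For a strategy with
  latency $(D+1)\eta$, this determines all actions up to the end of $S_{j+D}$. This
  proves the first claim.

  For the second, we run a winning strategy of $\pipe(m,D)$ along a play $\rho$ and
  concatenate its plans. As in Lemma~\ref{lem:sound}, we stop if $\rho$ fails to
  complete a plan, and this never happens on an outcome. If $j\eta\leq t<(j+1)\eta$
  with $j\geq0$, then $\rho_{\leq t}$ determines the plans up to $\pi_{j+D}$, which
  cover $(0,t+D\eta]$. For $t<0$, this interval is covered by the initial plans.
\end{proof}

\begin{lemma}\label{lem:pipeline}
  Given $\game$, $m$ and $D<m$, one can decide whether $\player_1$ wins $\pipe(m,D)$.
\end{lemma}
\begin{proof}
  We construct a computable bisimulation of finite index. Let $H$ be the group of
  warps that map $\eta\IZ$ onto itself. The rules of a round are invariant under $H$.

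  \textbf{Types.} Let $S=(u,u+\eta]$ be a slot, and let $\Phi\subseteq S$ have at most
  $k$ points. A state $\tilde s$ at time $u$ is \emph{$\Phi$-compatible} if all its
  phases in $S$ belong to $\Phi$. Such a state gives a frame $(\tilde s,u+\eta,X)$,
  where $X$ lists $\eta\IZ\cap[u,u+1)$ and then $\Phi$, both in increasing order. The
  \emph{$\Phi$-type} of a plan $\pi$ for $S$ is the union of the sets $\res(F,\pi)$
  over all these frames $F$. A result records the orbit of its frame, so the type
  determines each of these sets. There are finitely many types, and they are
  invariant under $H$. If $\Phi'\subseteq\Phi$, then plans with the same $\Phi$-type
  have the same $\Phi'$-type. Indeed, a $\Phi'$-compatible state is $\Phi$-compatible,
  and it suffices to forget the points of $\Phi\setminus\Phi'$ in each result.

  \textbf{Bisimulation.} A position consists of a state $s$ and the pending plans. Let
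  $\Phi_i(s)$ be the set of phases of $s$ in $S_i$. Call two positions \emph{similar}
  if, after a warp of $H$ is applied to one of them, they have the same state $s$ and,
  for each pending slot $S_i$, their plans have the same $\Phi_i(s)$-type. This
  equivalence has finite index.

  Take two similar positions with the same state $s$ at time $j\eta$. A move of
  $\player_1$ is matched by choosing the same plan. Now let the pending plans be
  $\pi_j,\ldots,\pi_{j+D}$ and $\pi'_j,\ldots,\pi'_{j+D}$, and let a completion of
  $\pi_j$ lead to $s_1$. As $s$ is $\Phi_j(s)$-compatible, some completion of $\pi'_j$
  has the same result. It has the same priority $q$, and leads to a state $s'_1$ such
  that $h(s'_1)=s_1$ for a warp $h$ fixing $s$ and every point of $\eta\IZ$.

  Each reset date of $s'_1$ lies in $S_j+\IZ$ or is a phase of $s$. So we may redefine
  $h$ to be the identity outside $S_j+\IZ$ and still have $h(s'_1)=s_1$. Since $D<m$,
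  the slots $S_i$ with $j<i\leq j+D$ do not meet $S_j+\IZ$. This has two consequences:
  $h$ fixes the plans $\pi'_i$, and $\Phi_i(s_1)\subseteq\Phi_i(s)$. Hence $\pi_i$ and
  $\pi'_i$ have the same $\Phi_i(s_1)$-type, and the new positions are similar.

  \textbf{Effectiveness.} For fixed $S$ and $\Phi$, the frames above fall into finitely
  many orbits, and all have the known points $\Phi\cup\{u+\eta\}$. By
  Lemma~\ref{lem:plans}, the product of the corresponding subset automata computes the
  $\Phi$-type of a plan from its shape. We can therefore decide similarity for
  positions with rational data. We can also list the types that occur, each with a
  rational witness, which gives all moves of $\player_1$ up to similarity. By the
  argument above, the class reached by a move of $\player_2$ depends only on the result
  of her completion, and each result has a computable rational witness. So the
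  quotient is a computable finite parity game with the same winner as $\pipe(m,D)$.
\end{proof}

\begin{theorem}\label{thm:approx}
  Given $\game$ and $m\geq2$, one can compute an integer $D^\star$ such that
  \[D^\star/m\leq\min\{\tol(\game),1\}\leq(D^\star+2)/m.\]
\end{theorem}
\begin{proof}
  Let $D^\star$ be the largest $D<m$ for which $\player_1$ wins $\pipe(m,D)$, or $0$ if
  there is none. It is computable by Lemma~\ref{lem:pipeline}. The lower bound follows
  from Lemma~\ref{lem:sandwich}. The upper bound is trivial if $D^\star=m-1$. Otherwise
  $\player_1$ does not win $\pipe(m,D^\star+1)$, so by Lemma~\ref{lem:sandwich} he does
  not win with latency $(D^\star+2)/m$.
\end{proof}

\section{Multi-dimensional window objectives}\label{sec:windows}
We now transfer these results to the objectives of~\cite{MRS21}. Let $p$ be a priority
function and $\lambda\geq1$ an integer written in binary. Consider a play that enters
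the locations $\ell_0,\ell_1,\ldots$ at times $t_0=0,t_1,\ldots$. The window opened at
step $n$ is \emph{good} if there is $j\geq n$ such that $t_j-t_n<\lambda$ and
$\min_{n\leq i\leq j}p(\ell_i)$ is even. The \emph{direct timed window objective} asks
that all windows be good. The \emph{timed window objective} asks that all but finitely
many be good. Their \emph{generalized} versions are conjunctions over $\kappa$ pairs
$(p,\lambda)$.

We use the \emph{inductive property} of windows~\cite{MRS21}: if the window opened at
step $n$ is good and $j$ is the least index witnessing this, then the windows opened at
steps $n,\ldots,j$ are all good. The construction below is the expansion
of~\cite{MRS21}, modified so that it adds no actions.

\begin{lemma}\label{lem:windows}
  A game with a generalized (direct) timed window objective can be turned into a game
  with a parity objective that has the same actions and the same winning plays. The new
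  game has $k+\kappa$ clocks and at most three priorities, its constants are those of
  $\automaton$ and the window bounds, and its size is polynomial in the input size and
  in $(2d)^\kappa$.
\end{lemma}
\begin{proof}
  For each pair $(p,\lambda)$, we add a clock $z$ and a variable $q$, initially
  $p(\ell_\init)$. Consider an edge to $\ell'$. If $q$ is odd and $z<\lambda$, we replace
  $q$ by $\min\{q,p(\ell')\}$. Otherwise we \emph{restart}: we raise an alarm if $q$ is
  odd, set $q$ to $p(\ell')$, and reset $z$.

  Since time diverges, the restarts divide the steps of a play into finite blocks. If a
  block ends without an alarm, all windows opened in it are good by the inductive
  property. If it ends with an alarm, its first window is not good. So the direct
  objective holds if and only if there is no alarm, and the non-direct one if and only
  if there are finitely many.

  We run the $\kappa$ monitors in parallel and store one more bit in the location. In
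  the direct case it records whether an alarm was ever raised, and in the other case
  whether one was raised at the last step. The priority is $1$ if the bit is set, and
  $2$ otherwise.
\end{proof}

Strategies and outcomes depend only on the sets of actions. The two games are therefore
won with the same latencies.

\section{Algorithms and complexity}\label{sec:complexity}
We first derive an algorithm from the marker game. We then show that it is optimal, and
that no positive threshold can replace $0$.

\subsection{Algorithms}
The marker game has doubly exponentially many moves in Step~3, but a positional strategy
uses few of them.

\begin{lemma}\label{lem:upper}
  For parity objectives and generalized (direct) timed window objectives, deciding
  whether $\tol(\game)>0$ is in \textsf{EXPSPACE}.
\end{lemma}
\begin{proof}
  Consider a parity objective. The vertices of $\markers^\times$ at which $\player_1$
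  moves are singly exponential in number, and each move has a singly exponential
  description. We guess a positional strategy and use Lemma~\ref{lem:plans} to check that
  its sets $U$ are legal. The part of $\markers^\times$ reachable under this strategy has
  singly exponential size. We check that it has no cycle whose least priority is odd. By
  Theorem~\ref{thm:reduction} and Savitch's theorem, the problem is solved in singly
  exponential space. This bound is polynomial in $|\automaton|$, so it remains
  exponential in the input after applying Lemma~\ref{lem:windows}.
\end{proof}

\subsection{Lower bounds}
All lower bounds use safety objectives. If $\lose$ has priority $1$ and all other
locations have priority $0$, then safety coincides with the parity objective and with
both window objectives, for every $\lambda$. In each game, $\player_2$ has an idle
action, and any action of hers that breaks the stated rules leads to $\win$.

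We encode a deterministic Turing machine $\machine$ on the empty input in the usual way.
Its head never moves left of the first cell, and halting configurations are their own
successors. A letter is a tape symbol, a pair of a state and a tape symbol, or the
separator $\sep$. We write $\square$ for the blank, and $\triangleright$ for the initial
state reading a blank. A partial function $f$ computes the next content of a cell from
its left neighbor, itself and its right neighbor. We set $f(\cdot,\sep,\cdot)=\sep$, and
$f$ is undefined when the head is on the middle cell and would move onto a separator. A
word $\gamma_0\gamma_1\ldots$ \emph{follows $f$ with width $n$} if
\[\gamma_{i+n}=f(\gamma_{i-1},\gamma_i,\gamma_{i+1})\]
whenever $\gamma_{i+n}$ exists, where $\gamma_{-1}=\sep$.

\subparagraph{Positive latency.}
Whatever the latency, $\player_2$ can force $\player_1$ to act within a shorter
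interval. She then checks his actions in secret.

\begin{lemma}\label{lem:hard}
  Deciding whether $\tol(\game)>0$ is \textsf{EXPSPACE}-hard for safety objectives.
\end{lemma}
\begin{proof}
  Given $\machine$ and $n\geq2$ in unary, it is \textsf{EXPSPACE}-hard to decide whether
  $\machine$ accepts using fewer than $2^n$ cells. This holds if and only if there is a
  \emph{certificate}: a finite word that starts with
  $\sep\triangleright\square^{2^n-2}$, follows $f$ with width $2^n$, and ends at its first
  letter containing the accepting state. We write each letter $\gamma_i$ after its
  \emph{address} $i\bmod 2^n$, in binary and least significant bit first.

  In the game, $\player_2$ acts at two times $0<u<u'<1$, which two clocks record. Only the
  actions of $\player_1$ in $I=(u+2,u'+2)$ are taken into account, and they must spell a
  certificate. Within $I$, before the first of these actions, $\player_2$ may choose a bit
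  position $j$ (by default the first) and reset any of $n$ further clocks. Throughout the
  rest of $I$, the guards $x<1$ on these clocks give access to an $n$-bit address $A$.

  The automaton checks the format, that the first address is $0$, and that the first row is
  $\sep\triangleright\square\cdots\square$. It checks that bit $j$ changes between
  consecutive addresses exactly when all lower bits of the earlier address are $1$. At each
  occurrence of address $A$, it stores the letter and its two neighbors, and checks $f$ at
  the next occurrence. This takes polynomially many locations. A failed check leads to
  $\lose$. An accepting letter that passes the checks leads to $\win$. If neither has
  happened within $I$, the next action leads to $\lose$.

  If a certificate exists, $\player_1$ wins with latency $1$, as he learns $I$ before time
  $2$. Otherwise, given a strategy with latency $\delta$, let $\player_2$ choose
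  $u'-u<\delta$. The word of $\player_1$ in $I$ is then determined by the play up to time
  $u+2$. No prefix of it is a certificate, so some choice of $j$ and $A$ leads to $\lose$.
  She makes this choice after time $u+2$, which does not affect his word.
\end{proof}

\subparagraph{Positive thresholds.}
For a fixed latency, we use the actions in flight as a tape. Assume that $\machine$ uses
unbounded space if it does not halt. This can be ensured by adding a step counter.

A timed word $(\gamma_0,\tau_0)(\gamma_1,\tau_1)\ldots$ is \emph{well formed} if it is
infinite, $\tau_0\leq1$, $0<\tau_{i+1}-\tau_i\leq1$ for all $i$, and it starts with
$\sep\triangleright$ followed by blanks up to the next separator, if any. Fix $\theta>0$
and write $\hat\tau_i=\tau_i+\theta$. A pair $i<j$ is \emph{correct} if one of the
following cases holds:
\begin{enumerate}[(a)]
\item $\tau_{j+1}<\hat\tau_i$;
\item $\hat\tau_{i+1}<\tau_j$;
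\item $\tau_j<\hat\tau_i<\tau_{j+1}<\hat\tau_{i+1}$ and
  $\gamma_j=f(\gamma_{i-1},\gamma_i,\gamma_{i+1})$;
\item $\tau_{i+1}<\hat\tau_i<\tau_j<\hat\tau_{i+1}<\tau_{j+1}$.
\end{enumerate}
These conditions make the timestamps alternate with their shifts by $\theta$.

\begin{lemma}\label{lem:encoding}
  The machine $\machine$ halts if and only if some well-formed timed word has only correct
  pairs. In that case, the word can be chosen so that $|\tau_j-\hat\tau_i|\geq\mu$ for some
  $\mu>0$ and all $i,j$.
\end{lemma}
\begin{proof}
  Suppose that $\machine$ halts. For every large enough $n\geq\theta$, its successive
  configurations, padded and separated by $\sep$, form an infinite word that follows $f$
  with width $n$. Let $\mu=\theta/(2n+1)$ and $\tau_i=2(i+1)\mu$. Then $\hat\tau_i$ is the
  midpoint of $\tau_{i+n}$ and $\tau_{i+n+1}$. The pair $(i,j)$ satisfies (a) if $j<i+n$,
  (c) if $j=i+n$, (d) if $j=i+n+1$, and (b) otherwise.

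  Conversely, suppose that all pairs are correct. The pair $(0,1)$ satisfies (a) or (c), so
  $\tau_1<\hat\tau_0$. Let $n\geq1$ be maximal with $\tau_n\leq\hat\tau_0$. We show by
  induction that $\tau_{i+n}\leq\hat\tau_i<\tau_{i+n+1}$ for all $i$. Given these
  inequalities, the pair $(i,i+n)$ can only satisfy (c). This gives
  $\gamma_{i+n}=f(\gamma_{i-1},\gamma_i,\gamma_{i+1})$ and $\tau_{i+n+1}<\hat\tau_{i+1}$. The
  pair $(i,i+n+1)$ can then only satisfy (d), which gives $\hat\tau_{i+1}<\tau_{i+n+2}$.

  So the word follows $f$ with width $n$. In particular $\gamma_n=\sep$, and there is a least
  $e>0$ with $\gamma_e=\sep$. By induction on $j$, the factor
  $\gamma_{jn}\ldots\gamma_{jn+e}$ is the $j$th configuration of $\machine$ between two
  separators. Thus $\machine$ uses bounded space, and halts.
\end{proof}

The two games below share a first part. $\player_1$ plays letters, and the automaton goes to
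$\lose$ on any violation of well-formedness. This includes any action that comes more than
one time unit after the last letter, or after time $0$ if there is none. The location stores
the last three letters. Two pairs of clocks are used. The clocks of each pair are reset in
turn, so each pair holds the dates of the last two letters. After two letters have been
played, $\player_2$ may play a \emph{mark}. If the last letter is $\gamma_{i+1}$, we say that
she \emph{marks $i$}. The automaton then stores $\gamma_{i-1}\gamma_i\gamma_{i+1}$ and
freezes the first pair at the dates $\tau_i$ and $\tau_{i+1}$.

\begin{lemma}\label{lem:mark}
  Suppose that $\machine$ does not halt, and let $\sigma$ have latency $\theta$. Then $\sigma$
  has an outcome in which $\player_2$ only idles and marks at most once, and in which either
  the letters are not well formed, or she marks some $i$ and some pair $(i,j)$ is incorrect.
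\end{lemma}
\begin{proof}
  Take the outcome in which $\player_2$ idles at each positive integer time, after any actions
  of $\player_1$. If its letters are well formed, then some pair $(i,j)$ is incorrect by
  Lemma~\ref{lem:encoding}. Now let her also mark $i$ at a time strictly between $\tau_i$'s
  successor $\tau_{i+1}$ and $\tau_{i+2}$. The two outcomes agree up to time $\tau_{i+1}$, and
  indeed at all times before the mark. So the actions of $\player_1$ agree up to the mark and
  up to time $\hat\tau_{i+1}$.

  Assume that the new letters are also well formed. Since (b) fails, we have
  $\tau_j\leq\hat\tau_{i+1}$, so $(\gamma_j,\tau_j)$ is unchanged. The date $\tau_{j+1}$ is
  either unchanged or greater than $\hat\tau_{i+1}$ in both outcomes. Hence $(i,j)$ is still
  incorrect.
\end{proof}

For $\theta=1$, guards can check correctness. For other values of $\theta$ they cannot, and we
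measure time by making $\player_1$ repeat bits, which costs him one latency per bit.

\begin{lemma}\label{lem:undecidable}
  From $\machine$, one can construct safety games with at most five clocks as follows.
  \begin{enumerate}
  \item A game that $\player_1$ wins with every latency if $\machine$ halts, and does not win
    with latency $1$ otherwise.
  \item For any rational $\delta>0$, a game that $\player_1$ wins with some latency greater
    than $\delta$ if $\machine$ halts, and does not win with latency $\delta$ otherwise.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \textbf{Item 1.} Let $\theta=1$. At each letter, the automaton compares both clocks of the
  first pair with $1$, and remembers the recent answers. Once $i$ is marked, it thus knows on
  reading $\gamma_{j+1}$ whether $(i,j)$ is correct, for each $j>i$. If it is not, the
  automaton goes to $\lose$. If $\machine$ halts, $\player_1$ wins by blindly playing the word
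  of Lemma~\ref{lem:encoding}. Otherwise, Lemma~\ref{lem:mark} gives a losing outcome for each
  strategy with latency $1$.

  \textbf{Item 2.} Let $\theta=\delta=\alpha/\beta$ with integers $\alpha\geq1$ and
  $\beta\geq2$. After marking $i$, $\player_2$ may play a second mark, provided that at least
  one more letter has been played and the time is at most $\tau_i+\alpha+2$. If the last letter
  is $\gamma_{j+1}$, the automaton stores $\gamma_j$ and freezes the second pair at $\tau_j$ and
  $\tau_{j+1}$. From then on, letters are ignored and well-formedness is no longer checked. By
  time $\tau_i+2\alpha+2$, $\player_1$ must name one of the cases (a)--(d). He loses if he fails
  to do so, or if he names (c) and $\gamma_j$ is wrong.

  Next, $\player_2$ may challenge one inequality of the named case. Each such inequality compares
  $\tau+\delta$ with $\tau'$, for two frozen dates $\tau$ and $\tau'$. With $\Delta=2\alpha+3$, we
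  associate with it a start $v_0$, a deadline $v_1$ and a number $n$ of exchanges:
  \[(v_0,v_1,n)=\begin{cases}
      (\tau+\Delta,\ \tau'+\Delta,\ 1) & \text{for }\tau+\delta<\tau',\\
      (\tau'+\Delta,\ \tau+\Delta+\alpha,\ \beta-1) & \text{for }\tau'<\tau+\delta.
    \end{cases}\]
  In both cases, $v_1-v_0-n\delta$ equals the right-hand side of the inequality minus its
  left-hand side. Guards on the frozen clocks can compare the current time with $v_0$ and $v_1$,
  and $v_0$ is later than the deadline for naming a case.

  To challenge, $\player_2$ sends a bit at time $v_0$, by an action that also identifies the
  inequality. While a bit is pending, a wrong answer of $\player_1$ leads to $\lose$, and so does
  any action at a time $v_1$ or later. Answers are ignored before the challenge. After each of
  the first $n-1$ correct answers, the next action must be a new bit of $\player_2$ with zero
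  delay; otherwise the automaton goes to $\win$. A fifth clock checks this delay. The $n$th
  correct answer leads to $\win$.

  Suppose that $\machine$ halts, and take the word and the margin $\mu$ of
  Lemma~\ref{lem:encoding}. Let $\delta'=\delta+\varepsilon$, where $0<\varepsilon\leq\delta$ and
  $\beta\varepsilon<\mu$. $\player_1$ plays this word. He names a true case $\delta'$ time units
  after the second mark, which is in time because $\delta'\leq\alpha$. He repeats each bit after
  $\delta'$ time units. His $n$th answer comes at time $v_0+n\delta+n\varepsilon<v_1$. So he wins
  with latency $\delta'$.

  Suppose now that $\machine$ does not halt, and let $\sigma$ have latency $\delta$. By
  Lemma~\ref{lem:mark}, we may assume that $\player_2$ has marked $i$, that the letters are well
  formed, and that $(i,j)$ is incorrect. Since (b) fails,
  $\tau_{j+1}\leq\hat\tau_{i+1}+1\leq\tau_i+\alpha+2$. She can thus play the second mark directly
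  after $\gamma_{j+1}$. Unless $\player_1$ loses when naming a case, that case contains a false
  inequality. She challenges it, so $v_1\leq v_0+n\delta$. When she sends a bit at time $t$, the
  actions of $\player_1$ before $t+\delta$ are already fixed. If his next answer is among them,
  she sends the opposite bit. Every correct answer therefore takes at least $\delta$ time units,
  and the $n$th cannot come before $v_1$. As she keeps idling, the outcome reaches $\lose$.
\end{proof}

\subsection{Wrap-up}
We collect our results in one statement.

\begin{theorem}\label{thm:main}
  The following hold for timed games with parity objectives, and for timed games with
  generalized (direct) timed window parity objectives.
  \begin{enumerate}
  \item Deciding whether $\player_1$ wins with some positive latency is
    \textsf{EXPSPACE}-complete. If he does, then he wins with latency $2^{-2^{P(n)}}$, where $n$
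    is the size of the input and $P$ is a fixed polynomial.
  \item The number $\min\{\tol(\game),1\}$ can be computed to any given precision.
  \item For each fixed rational $\delta>0$, it is undecidable whether $\tol(\game)>\delta$, and
    whether $\player_1$ wins with latency $\delta$. No algorithm separates the games with
    $\tol(\game)=\infty$ from those with $\tol(\game)\leq1$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Item~1 combines Lemmas~\ref{lem:upper} and~\ref{lem:hard} with Theorem~\ref{thm:reduction}, and
  Item~2 is Theorem~\ref{thm:approx}. In both, Lemma~\ref{lem:windows} handles window objectives.
  Item~3 follows from Lemma~\ref{lem:undecidable} and the undecidability of the halting problem.
\end{proof}

Example~\ref{ex:cut} shows that the doubly exponential bound in Item~1 is needed. Items~2 and~3
locate the undecidability precisely. For a rational latency $\delta<1$, refining the approximation
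eventually tells whether $\player_1$ wins, unless $\delta$ is the tolerance itself. So, below one
time unit, each game has at most one latency that this procedure leaves unresolved.

Main, Randour and Sproston~\cite{MRS21} found that time bounds can be added to timed parity games
without leaving their complexity class. This remains true when the controller is subject to
latency, although the class changes from \textsf{EXPTIME} to \textsf{EXPSPACE}. We have not
determined the complexity of the approximation in Item~2, and our model does not include drifting
clocks or imprecise timestamps.

\end{document}
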